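\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\kk}{\Bbbk}
\newcommand{\Ck}{\mathrm{Ch}_{\Bbbk}^{\geq 0}}
\newcommand{\Mod}{\mathrm{Mod}_{\Bbbk}}
\newcommand{\comod}{\mathrm{CoMod}}
\newcommand{\dcomod}{\mathcal{D}\mathrm{CoMod}}
\newcommand{\coHH}{\mathrm{coHH}}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cobox}{\mathbin{\square}}
\newcommand{\sh}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\title{A short proof that coHochschild homology is a shadow}
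\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coalgebra, comodule, coHochschild homology, cobar construction, bicategory, shadow.}
\subjclass[2020]{Primary: 16E40, 16T15, 18N10. Secondary: 55U15, 57T30.}

\begin{document}

\begin{abstract}
CoHochschild homology is to coalgebras what Hochschild homology is to rings. Klanderman and P\'eroux proved that it is a shadow in the sense of Ponto, both at level zero and in the derived setting of simply connected differential graded coalgebras. In this paper, we give a short, self-contained proof of both statements. The axioms of a shadow reduce to two identities that do not mention units, and on suitable models these identities are equalities between permutations of tensor factors. No fibrant replacement is needed.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The trace of a product of matrices is unchanged when the factors are rotated. Hochschild homology has the same property for tensor products of bimodules, and Ponto axiomatized it in the notion of a \textit{shadow} on a bicategory \cite{Pon,PS}. A shadow gives rise to traces of endomorphisms of dualizable $1$-cells, and it is automatically Morita invariant \cite{CP}.

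The coalgebraic counterpart, \textit{coHochschild homology} (coHH), goes back to Doi \cite{Doi}, and Hess--Parent--Scott developed it for chain coalgebras \cite{HPS}. Morita invariance results for it are due to Farinati--Solotar \cite{FS}, Farinati \cite{Far} and Hess--Shipley \cite{HS}. The main result of Klanderman--P\'eroux \cite{KP} is that coHH is a shadow. Our purpose is to simplify its proof.

\subsection*{Review of earlier arguments}
At level zero, the proof in \cite{KP} checks in Sweedler notation that the symmetry $M\otimes N\cong N\otimes M$ preserves the relevant submodules, and then verifies the axioms on elements. In the derived setting, it dualizes the Dennis--Waldhausen Morita argument \cite{Wal,BM}, which transposes a bicosimplicial object. To do so it has to move tensor products past homotopy limits. This is achieved for fibrant bicomodules in \cite[Appendix A]{KP}, building on \cite{Per}, by means of Postnikov towers, a coflatness theorem and an Eilenberg--Moore spectral sequence.

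\subsection*{Results}
We prove both forms of the result with their original hypotheses \cite[1.2, 1.8]{KP}. Throughout, $\kk$ is a commutative ring of global dimension zero.

\begin{thm}[Theorem \ref{thm: zero}]\label{intro: zero}
The functors $\coHH_0(-,C)$ form a shadow on the bicategory of $\kk$-coalgebras, bicomodules and cotensor products.
\end{thm}

\begin{thm}[Theorem \ref{thm: derived}]\label{intro: derived}
The functors $\coHH(-,C)$ form a shadow on the bicategory of simply connected differential graded $\kk$-coalgebras, bicomodules and derived cotensor products.
\end{thm}

The two proofs have the same shape. By Lemma \ref{lem: criterion}, a natural rotation $\theta$ defines a shadow as soon as it satisfies the hexagon axiom and $\theta^2=1$. Both conditions are automatic when $\theta$ merely permutes tensor factors. It is therefore enough to write the coHochschild homology of a composite in a form that is visibly invariant under rotation. At level zero, this form is
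\[
\coHH_0(M\cobox_D N,C)=\coHH_0(M\otimes N,C)\cap\coHH_0(M\otimes N,D).
\]
In the derived setting, it is $M\otimes\Omega D\otimes N\otimes\Omega C$, where $\Omega$ is the cobar construction of Adams \cite{Ada} and the differential has one twisting term for each cyclically adjacent pair of factors.

The original proof of Theorem \ref{intro: zero} is already elementary, and there we only remove the computations with elements. The larger saving is in Theorem \ref{intro: derived}, where the homotopy theory recalled above is replaced by a filtration by word length (Lemma \ref{lem: invariance}) and a contracting homotopy (Lemma \ref{lem: units}). These two lemmas also suffice to construct the derived bicategory. We use no result of \cite{KP}.

The ingredients have precedents. The rotation $\theta$ is the one in \cite{KP}; for algebras, see also \cite{Pon,Kal}. The small complexes we work with, and their basic properties, are classical \cite{EM,HPS}; they appear in \cite[Section 2]{HS}, \cite[Section 2]{Per} and \cite[3.11]{KP}. Obtaining a unit axiom from an invertible idempotent is a familiar device for braidings \cite{JS} and pseudonatural transformations \cite[2.15]{Hou}, and the converse of Lemma \ref{lem: criterion} is in \cite[Section 4]{PS}. The triangle identity in Proposition \ref{prop: derived bicategory} comes from an observation of Saavedra \cite{Saa}, see \cite[Section 2]{Koc}. What we add is that, once the units are handled formally, every remaining axiom holds strictly on the small complexes, for all bicomodules.

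\subsection*{Organization}
Section \ref{sec: bicategories} constructs the two bicategories. Section \ref{sec: shadow} proves the two theorems, and Section \ref{sec: morita} deduces Morita--Takeuchi invariance. For Theorem \ref{intro: zero}, only Proposition \ref{prop: discrete bicategory} and Lemma \ref{lem: criterion} are needed. Appendix \ref{app} confirms that the cobar model of the derived bicategory agrees with the model by fibrant bicomodules.

\subsection*{Notation}
\begin{enumerate}
\item We write $\otimes$ for $\otimes_\kk$. The hypothesis on $\kk$ makes $\otimes$ exact, and by the K\"unneth formula tensoring with any chain complex preserves quasi-isomorphisms.
\item The categories of $\kk$-modules and of non-negative chain complexes are $\Mod$ and $\Ck$. We follow the Koszul sign rule, write $\tau$ for the symmetry, and treat $\otimes$ as strictly associative and unital. Each permutation of the factors of a tensor product then determines one isomorphism, compatibly with composition \cite[XI.1]{Mac}.
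\item\label{not: operators} An operator $F$ on $X\otimes Y$ acts on any tensor product having $X$ and $Y$ among its factors: move $X$ and $Y$ to the front in this order, apply $F\otimes 1$, and move them back. By construction, permutations of the factors commute with such operators.
\end{enumerate}

\subsection*{General definitions}
Coalgebras $(C,\Delta,\varepsilon)$ in $\Mod$ or $\Ck$ are coassociative and counital. A \textit{$(C,D)$-bicomodule} $M$ has commuting coactions $\lambda\colon M\to C\otimes M$ and $\rho\colon M\to M\otimes D$. A coalgebra in $\Ck$ is \textit{simply connected} if $\varepsilon\colon C_0\cong\kk$ and $C_1=0$. In that case $C=\kk\oplus\overline C$ as a complex, where $\overline C=\ker\varepsilon$ lies in degrees $\geq 2$.

In the next two definitions, $M$ is a $(C,D)$-bicomodule, $N$ is a $(D,E)$-bicomodule and $P$ is a $(C,C)$-bicomodule.

\begin{defn}\label{def: zero}
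The \textit{cotensor product} and the \textit{zeroth coHochschild homology} are
\begin{align*}
M\cobox_D N&=\ker(\rho\otimes 1-1\otimes\lambda\colon M\otimes N\to M\otimes D\otimes N),\\
\coHH_0(P,C)&=\ker(\rho-\tau\lambda\colon P\to P\otimes C).
\end{align*}
\end{defn}

For a cosimplicial chain complex $X^\bullet$, let $\overline X{}^n\subseteq X^n$ be the common kernel of the codegeneracies. The coboundary $\delta=\sum_i(-1)^id^i$ preserves these subcomplexes, and we put
\[
\Tot X^\bullet=\prod_{n\geq0}s^{-n}\overline X{}^n,\qquad
s^{-n}x\longmapsto(-1)^ns^{-n}dx+s^{-n-1}\delta x,
\]
where $s^{-1}$ lowers degrees by one. This is the standard model for the homotopy limit of $X^\bullet$ in unbounded complexes, see for instance \cite[4.23]{Bun}. When it is non-negatively graded, it is therefore also the homotopy limit in $\Ck$.

\begin{defn}\label{def: derived}
Let $C$, $D$ and $E$ be simply connected. The \textit{derived cotensor product}, or two-sided cobar construction, and \textit{coHochschild homology} are
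\[
M\odot N=\Tot(M\otimes D^{\otimes\bullet}\otimes N),\qquad
\coHH(P,C)=\Tot(P\otimes C^{\otimes\bullet}).
\]
In cosimplicial degree $n$, the coface $d^0$ applies $\rho$ to $M$ or $P$. For $1\leq i\leq n$, the coface $d^i$ applies $\Delta$ to the $i$-th copy of the coalgebra. The coface $d^{n+1}$ applies $\lambda$ to $N$ or $P$, and in the second case moves the new factor to the right end. The codegeneracies apply $\varepsilon$ to one copy of the coalgebra.
\end{defn}

Here $\overline X{}^n$ is $M\otimes\overline D{}^{\otimes n}\otimes N$ or $P\otimes\overline C{}^{\otimes n}$, so $s^{-n}\overline X{}^n$ lies in degrees $\geq n$. Both products are thus direct sums, and both lie in $\Ck$. In particular, the outer coactions make $M\odot N$ a $(C,E)$-bicomodule.

\section{Two bicategories of bicomodules}\label{sec: bicategories}

A \textit{bicategory} $\B$ has categories of $1$-cells $\B(C,D)$, composition functors $\odot\colon\B(C,D)\times\B(D,E)\to\B(C,E)$ and units $U_C\in\B(C,C)$. It comes with an associator that satisfies the pentagon identity, and with natural isomorphisms $\ell\colon U_C\odot M\to M$ and $r\colon M\odot U_D\to M$ that satisfy the triangle identity $r_M\odot N=M\odot\ell_N$. We omit associators from the notation. In our examples they are inherited from $\otimes$, so the pentagon identity holds.

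The first example is well known \cite{Tak,Doi}.

\begin{prop}\label{prop: discrete bicategory}
Coalgebras in $\Mod$, bicomodules and bicolinear maps form a bicategory $\comod$, with composition the cotensor product and with $U_C=C$.
\end{prop}

\begin{proof}
Since $\otimes$ is exact, $M\cobox_D N$ is a sub-bicomodule of $M\otimes N$, and both bracketings of $M\cobox_D N\cobox_E P$ equal the intersection of $(M\cobox_D N)\otimes P$ and $M\otimes(N\cobox_E P)$. The coactions give isomorphisms $\lambda\colon N\to D\cobox_D N$ and $\rho\colon M\to M\cobox_D D$, with inverses $\ell=\varepsilon\otimes1$ and $r=1\otimes\varepsilon$. The triangle identity says that $\rho\otimes1=1\otimes\lambda$ on $M\cobox_D N$, which is true by definition.
\end{proof}

For the rest of this section, coalgebras are simply connected. We first make Definition \ref{def: derived} explicit. Let $\Omega D$ be the tensor algebra on $s^{-1}\overline D$, with product $\mu$, and let $t\colon D\to\Omega D$ be the projection to $\overline D$ followed by $s^{-1}$. The differential of $\Omega D$ is the derivation determined by $dt=-td-\mu(t\otimes t)\Delta$. For a right comodule $M$ and a left comodule $N$, define operators of degree $-1$:
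\begin{align*}
R_M&=(1\otimes\mu)(1\otimes t\otimes1)(\rho\otimes1)\quad\text{on } M\otimes\Omega D,\\
L_N&=(\mu\otimes1)(1\otimes t\otimes1)(1\otimes\lambda)\quad\text{on }\Omega D\otimes N.
\end{align*}
They act on larger tensor products as in Notation \eqref{not: operators}.

\begin{lemma}\label{lem: formula}
Writing $d$ for the tensor product differential, we have natural identifications
\[
M\odot N=(M\otimes\Omega D\otimes N,\ d+R_M-L_N),\qquad
\coHH(P,C)=(P\otimes\Omega C,\ d+R_P-L_P).
\]
\end{lemma}

\begin{proof}
View $s^{-n}$ as $n$ symbols $s^{-1}$, and shuffle the $i$-th symbol in front of the $i$-th copy of $\overline D$ or $\overline C$. The internal differential becomes the part of $d$ that preserves word length. Since $\delta$ maps $\overline X{}^n$ to $\overline X{}^{n+1}$, we may follow each coface by the projection of all copies of the coalgebra to $\overline D$ or $\overline C$. Now $R$, the term $\mu(t\otimes t)\Delta$ at the $i$-th letter, and $L$ apply the cofaces $d^0$, $d^i$ and $d^{n+1}$ respectively. Each also inserts a new symbol $s^{-1}$, which passes $0$, $i-1$ and $n$ old symbols respectively. Hence $R$, the quadratic part of $d$, and $-L$ add up to $d^0+\sum_{i=1}^n(-1)^id^i+(-1)^{n+1}d^{n+1}=\delta$.
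\end{proof}

The left coaction of $M\odot N$ comes from $M$ and its right coaction from $N$, so
\begin{equation}\label{eq: outer}
L_{M\odot N}=L_M,\qquad R_{M\odot N}=R_N.
\end{equation}

\begin{lemma}\label{lem: invariance}
The functors $\odot$ and $\coHH(-,C)$ preserve all quasi-isomorphisms of bicomodules.
\end{lemma}

\begin{proof}
Let $X$ be either total complex, and let $F^n\subseteq X$ be the subcomplex of word length $\geq n$. The quotient $F^n/F^{n+1}$ is the ordinary tensor product of complexes $M\otimes(s^{-1}\overline D)^{\otimes n}\otimes N$ or $P\otimes(s^{-1}\overline C)^{\otimes n}$, so it preserves quasi-isomorphisms. By induction and the five lemma, so does $X/F^n$. Finally, $F^n$ vanishes below degree $n$, so $H_i(X)=H_i(X/F^{i+2})$.
\end{proof}

\begin{lemma}\label{lem: units}
The coactions, regarded as maps into word length zero, are natural bicolinear quasi-isomorphisms $\lambda_N\colon N\to D\odot N$ and $\rho_M\colon M\to M\odot D$.
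\end{lemma}

\begin{proof}
They are bicolinear chain maps by the bicomodule axioms. Up to a shift, the cone of $\lambda_N$ is the total complex of
\[
N\xrightarrow{\ \delta=d^0=\lambda\ }D\otimes N\xrightarrow{\ \delta\ }D\otimes\overline D\otimes N\xrightarrow{\ \delta\ }D\otimes\overline D{}^{\otimes2}\otimes N\longrightarrow\cdots.
\]
Let $h$ be zero on $N$, and let it apply $\varepsilon$ to the leftmost factor of every other term. It commutes with the internal differentials, and it satisfies $hd^0=1$ and $hd^i=d^{i-1}h$ for $i\geq1$. Thus $h\delta+\delta h=1$, and the cone is contractible. For $\rho_M$, apply $\varepsilon$ to the rightmost factor instead, with the sign $(-1)^n$ in cosimplicial degree $n$.
\end{proof}

Let $\dcomod(C,D)$ be the category of $(C,D)$-bicomodules in $\Ck$ with the quasi-isomorphisms inverted.

\begin{prop}\label{prop: derived bicategory}
These categories form a bicategory $\dcomod$ on the simply connected coalgebras, with composition $\odot$, units $U_C=C$, and unitors $\ell=\lambda^{-1}$ and $r=\rho^{-1}$.
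\end{prop}

\begin{proof}
By Lemma \ref{lem: invariance}, $\odot$ descends to the localizations, where $\lambda$ and $\rho$ are invertible by Lemma \ref{lem: units}. By \eqref{eq: outer}, both bracketings of $M\odot N\odot P$ equal
\[
(M\otimes\Omega D\otimes N\otimes\Omega E\otimes P,\ d+R_M-L_N+R_N-L_P).
\]
It remains to prove the triangle identity $\rho_M\odot N=M\odot\lambda_N$ in the localization. Naturality gives $\lambda_{D\odot N}\circ\lambda_N=(D\odot\lambda_N)\circ\lambda_N$, and we may cancel $\lambda_N$. Therefore
\[
\rho_{M\odot D}\odot N=M\odot\lambda_{D\odot N}=M\odot D\odot\lambda_N,
\]
where the first equality holds because both maps apply $\Delta$ to the middle term of $M\odot D\odot N$. This is the triangle identity for the pair $(M\odot D,N)$. Since $M\cong M\odot D$, it follows for $(M,N)$ by naturality.
\end{proof}

\section{The shadow structure on coHochschild homology}\label{sec: shadow}

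\begin{defn}[\cite{Pon,PS}]
A \textit{shadow} on a bicategory $\B$, with values in a category $\mathbf T$, is a family of functors $\sh{-}\colon\B(C,C)\to\mathbf T$ together with natural isomorphisms $\theta_{M,N}\colon\sh{M\odot N}\to\sh{N\odot M}$ for $M\in\B(C,D)$ and $N\in\B(D,C)$. They are subject to the hexagon axiom
\begin{equation}\label{eq: hexagon}
\theta_{M\odot N,P}=\theta_{N,P\odot M}\circ\theta_{M,N\odot P}
\end{equation}
for all cyclically composable $M$, $N$, $P$, and to the unit axioms
\begin{equation}\label{eq: unit}
\sh{r}\circ\theta_{U_C,P}=\sh{\ell},\qquad \sh{\ell}\circ\theta_{P,U_C}=\sh{r}
\end{equation}
for all $P\in\B(C,C)$.
\end{defn}

\begin{lemma}\label{lem: criterion}
Natural maps $\theta_{M,N}$ that satisfy \eqref{eq: hexagon} and $\theta_{N,M}\circ\theta_{M,N}=1$ define a shadow.
\end{lemma}

\begin{proof}
The second identity makes $\theta$ invertible. Put $U=U_C$ and $e=\sh{r}\circ\theta_{U,P}\circ\sh{\ell}^{-1}$, an automorphism of $\sh{P}$. By \eqref{eq: hexagon}, the composite
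\[
\sh{U\odot U\odot P}\xrightarrow{\theta_{U,U\odot P}}\sh{U\odot P\odot U}\xrightarrow{\theta_{U,P\odot U}}\sh{P\odot U\odot U}
\]
is $\theta_{U\odot U,P}$. Identify each of these three objects with $\sh{P}$ by deleting the copies of $U$ with unitors. In any bicategory, the result does not depend on how they are deleted \cite{Kel}. By naturality of $\theta$ along the unitors $U\odot P\to P$, $P\odot U\to P$ and $U\odot U\to U$, each of the three maps becomes $e$. Hence $e\circ e=e$, and so $e=1$. This is the first equation of \eqref{eq: unit}. The second follows because $\theta_{P,U}=\theta_{U,P}^{-1}$.
\end{proof}

For modules or graded modules $X$, $Y$ and $Z$, the symmetry satisfies both hypotheses:
\begin{equation}\label{eq: tau}
\tau_{X\otimes Y,Z}=\tau_{Y,Z\otimes X}\circ\tau_{X,Y\otimes Z},\qquad \tau_{Y,X}\circ\tau_{X,Y}=1.
\end{equation}
Indeed, the two sides of each equation are the same permutation.

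\begin{thm}\label{thm: zero}
The functors $\coHH_0(-,C)$ form a shadow on $\comod$ with values in $\Mod$.
\end{thm}

\begin{proof}
Let $M$ be a $(C,D)$-bicomodule and $N$ a $(D,C)$-bicomodule. Then $M\otimes N$ is a $(C,C)$-bicomodule through its two outer coactions. It is also a $(D,D)$-bicomodule through its two inner coactions, the new factor $D$ being moved to the appropriate end. Definition \ref{def: zero} then reads $M\cobox_D N=\coHH_0(M\otimes N,D)$. As $C$ is flat, $\coHH_0(Y,C)=\coHH_0(X,C)\cap Y$ for any sub-bicomodule $Y\subseteq X$. Therefore
\[
\coHH_0(M\cobox_D N,C)=\coHH_0(M\otimes N,C)\cap\coHH_0(M\otimes N,D).
\]
The symmetry $\tau_{M,N}$ respects all four coactions. It thus carries this intersection onto the corresponding one in $N\otimes M$, which is $\coHH_0(N\cobox_C M,D)$. Let $\theta_{M,N}$ be the restriction of $\tau_{M,N}$. By \eqref{eq: tau}, Lemma \ref{lem: criterion} applies.
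\end{proof}

\begin{thm}\label{thm: derived}
The functors $\coHH(-,C)$ form a shadow on $\dcomod$ with values in the homotopy category $\Ho(\Ck)$.
\end{thm}

\begin{proof}
Let $M$ be a $(C,D)$-bicomodule and $N$ a $(D,C)$-bicomodule. By Lemma \ref{lem: formula} and \eqref{eq: outer},
\begin{align*}
\coHH(M\odot N,C)&=(M\otimes\Omega D\otimes N\otimes\Omega C,\ d+R_M-L_N+R_N-L_M),\\
\coHH(N\odot M,D)&=(N\otimes\Omega C\otimes M\otimes\Omega D,\ d+R_N-L_M+R_M-L_N).
\end{align*}
In both lines, the operators $R_M$, $L_N$, $R_N$ and $L_M$ act on the pairs of factors $(M,\Omega D)$, $(\Omega D,N)$, $(N,\Omega C)$ and $(\Omega C,M)$ respectively. Hence the permutation
\[
\theta_{M,N}=\tau_{M\otimes\Omega D,\;N\otimes\Omega C}
\]
is a natural chain map. It satisfies the two identities of Lemma \ref{lem: criterion} strictly: they are \eqref{eq: tau}, with each of $X$, $Y$, $Z$ a bicomodule tensored with the cobar factor that follows it. By Lemma \ref{lem: invariance}, the functors, the maps $\theta$ and these identities descend to the localizations, where Lemma \ref{lem: criterion} applies.
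\end{proof}

\begin{rem}
The unit axioms do not hold on the chain level in general. The two maps $\theta_{P,C}\circ\sh{\rho}$ and $\sh{\lambda}$ from $P\otimes\Omega C$ to $C\otimes\Omega C\otimes P\otimes\Omega C$ place a word of $\Omega C$ in different cobar factors. Lemma \ref{lem: criterion} spares us the construction of a homotopy between them.
\end{rem}

\section{Morita--Takeuchi invariance}\label{sec: morita}

Two objects $C$ and $D$ of a bicategory are \textit{Morita equivalent} if there are $1$-cells $M$ and $N$ with $M\odot N\cong U_C$ and $N\odot M\cong U_D$. In $\dcomod$, this is the homotopical Morita--Takeuchi equivalence of \cite{KP}. The usual formal argument \cite{CP} recovers \cite[1.9]{KP}, and the result of \cite{FS} at level zero.

\begin{cor}
If $C$ and $D$ are Morita equivalent in $\comod$, then $\coHH_0(C,C)\cong\coHH_0(D,D)$. If they are Morita equivalent in $\dcomod$, then $\coHH(C,C)\cong\coHH(D,D)$ in $\Ho(\Ck)$.
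\end{cor}

\begin{proof}
In both cases, $\sh{U_C}\cong\sh{M\odot N}\cong\sh{N\odot M}\cong\sh{U_D}$.
\end{proof}

\appendix

\section{Comparison with fibrant bicomodules}\label{app}

In \cite[3.13]{KP}, composition in $\dcomod$ is described both by the cobar construction and by the cotensor product of fibrant bicomodules. We have used the first description, and we check here that it agrees with the second. Fibrancy refers to the model structure whose cofibrations are the monomorphisms and whose weak equivalences are the quasi-isomorphisms \cite{HKRS,Per}. All we need is that an injective quasi-isomorphism out of a fibrant bicomodule has a bicolinear retraction, which is an instance of the lifting property.

Let $\iota_{M,N}\colon M\cobox_D N\to M\odot N$ be the inclusion into word length zero. It is natural and bicolinear, and it is a chain map because $R_M-L_N$ vanishes on its image.

\begin{prop}
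If $M$ or $N$ is fibrant, then $\iota_{M,N}$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Suppose that $N$ is fibrant; the other case is symmetric. The map $\lambda_N\colon N\to D\odot N$ is injective, and it is a quasi-isomorphism by Lemma \ref{lem: units}. So it has a retraction, and $\iota_{M,N}$ is a retract of $\iota_{M,D\odot N}$. The latter is the inclusion into $M\odot D\odot N$ of the subcomplex
\[
(M\cobox_D D)\otimes\Omega D\otimes N=\rho(M)\otimes\Omega D\otimes N.
\]
This is the image of the injective map $\rho_M\odot N$, which is a quasi-isomorphism by Lemmas \ref{lem: invariance} and \ref{lem: units}.
\end{proof}

For fibrant replacements $M\to M'$ and $N\to N'$, we obtain quasi-isomorphisms
\[
M\odot N\longrightarrow M'\odot N'\longleftarrow M'\cobox_D N',
\]
so $\odot$ is the right derived functor of the cotensor product. The map $\iota$ respects associators, since for either bracketing it induces the inclusion of $M\cobox_D N\cobox_E P$ into word length zero of $M\odot N\odot P$. It respects unitors, since in both models their inverses are the coactions. The two descriptions therefore give the same bicategory.

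\end{document}
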